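\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\noindent\underline{#1}}
\allowdisplaybreaks

\begin{document}
\title{The exact range of local well-posedness for the kinetic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the weighted spaces $L^r_s(\R^3)$ in which the space-homogeneous 4-wave kinetic equation is locally well-posed. For the Schr\"odinger dispersion relation, the range consists of the region $r>3/2$, $s>2-3/r$ and the scaling-critical segment $s=2-3/r$, $3/2<r\le2$. Outside this range we prove norm inflation whenever $r>1$. For general radial dispersion relations we prove well-posedness for $r\ge2$, $s>2-3/r$, with no curvature assumption, and we show that this range is exact for the class.
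\end{abstract}

{\bf Keywords:} wave turbulence, wave kinetic equation, critical spaces, norm inflation

{\bf MSC:} 35Q20; 35Q55; 35A01; 35R25; 44A12

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Weak turbulence}

In a large system of weakly interacting dispersive waves, the mean square amplitudes of the Fourier modes are expected to obey a closed kinetic equation \cite{ZLF,Na}. This equation is cubic when the leading resonances involve four waves. For the cubic Schr\"odinger equation it was derived rigorously by Deng and Hani \cite{DH}. Such derivations take a solution of the kinetic equation as an input, so one wants to know for which data that solution exists and is stable. We answer this question in the scale of weighted Lebesgue spaces.

\subsection{The kinetic wave equation and its symmetries}

We study the initial-value problem
\begin{equation}\label{KWE}
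\partial_tf=\Q[f],\qquad f(0)=f_0,
\end{equation}
for real functions $f(t,p)$, $p\in\R^3$, where
\begin{equation}\label{Qdef}
\begin{gathered}
\Q[f](p)=\int\big[f_2f_3(f_1+f)-ff_1(f_2+f_3)\big]\,d\mu_p,\\
d\mu_p=\delta(p+p_1-p_2-p_3)\,\delta(\omega+\omega_1-\omega_2-\omega_3)\,dp_1dp_2dp_3 .
\end{gathered}
\end{equation}
Here $f=f(p)$, $f_i=f(p_i)$, and similarly for the dispersion relation $\omega$. The measure $dp\,d\mu_p$ is invariant under the exchanges
\begin{equation}\label{sym}
p\leftrightarrow p_1,\qquad p_2\leftrightarrow p_3,\qquad (p,p_1)\leftrightarrow(p_2,p_3),
\end{equation}
and mass, momentum and energy are formally conserved. If $f$ is a solution, so is $Af(A^2t,p)$ for $A>0$. When $\omega(p)=|p|^2$, the equation is also invariant under translations in $p$ and under the dilations
\[
D_\lambda f(p)=\lambda^2f(\lambda p).
\]
These dilations preserve the norm $\||p|^sf\|_{L^r}$ exactly when $s$ equals
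\[
s_r:=2-\frac3r .
\]

\subsection{The dispersion relation}

The following hypothesis is in force throughout.

\begin{assumption}\label{A}
$\omega(p)=\Omega(|p|)$, where $\Omega\in C^1([0,\infty))$, $\Omega(0)=0$, and $\Omega'(x)\ge c_1x$ for some $c_1>0$.
\end{assumption}

It covers the Schr\"odinger law $\Omega(x)=x^2$ and the Bogoliubov law $\Omega(x)=(\theta_1x^2+\theta_2x^4)^{1/2}$, $\theta_1,\theta_2>0$. It is the hypothesis of Germain, Ionescu and Tran \cite{GIT}, without their doubling condition $2\Omega(x)\le\Omega(c_2x)$.

\subsection{Rigorous results on the 4-wave kinetic equation}

Escobedo and Vel\'azquez \cite{EV} constructed global radial weak solutions for $\omega=|p|^2$ and showed that they can condense. For non-radial data, local well-posedness was proved in \cite{GIT} in $L^\infty_s$, $s>2$, for general $\omega$, and in $L^2_s$, $s>1/2$, for $\omega=|p|^2$. It is suggested there that an $L^2$ theory for general $\omega$ would probably require bounds on $\Omega''$. Ampatzoglou and L\'eger \cite{AL2} treated $\omega=|p|^2$ in $L^r_s$ for $2\le r\le\infty$ and $s$ just above $s_r$.

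For collision kernels that grow at infinity, sharp thresholds in weighted $L^\infty$ were found by Ampatzoglou and L\'eger \cite{AL1} and, for $\omega=|p|^a$, by Zhu \cite{Zhu}. Zhu's theorem includes ill-posedness in $L^\infty_s$, $s\le2$, in the Schr\"odinger case. Escobedo and Menegaki \cite{EM} solved the radial problem globally near the equilibria $(\mu+|p|^2)^{-1}$, $\mu>0$. Both \cite{Zhu} and \cite{EM} rely on cancellations between gain and loss. Other models are studied in \cite{GLZ,DIP}.

To our knowledge, well-posedness of \eqref{KWE} for arbitrary non-radial data was not known in any scale-invariant space, nor in $L^r_s$ with $r<2$, nor in $L^2_s$, $s>1/2$, for general $\omega$.

\section{Main results}

We write $\Q[f]=\Q(f,f,f)$, where $\Q(f,g,h):=\T(f,g,h)+f\,\nu(g,h)$ and
\[
\T(f,g,h)(p):=\int f_1g_2h_3\,d\mu_p,\qquad
\nu(f,g)(p):=\int(f_2g_3-f_2g_1-f_1g_2)\,d\mu_p .
\]
The bilinear form $\nu$ is symmetric, and we call $\nu(f,f)$ the collision frequency. It is dominated by
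\[
\K(f,g)(p):=\sum_{i\ne j}\int|f_i|\,|g_j|\,d\mu_p,\qquad i,j\in\{1,2,3\}.
\]
For $1\le r\le\infty$, $s\in\R$, $1<q<\infty$ and $\langle p\rangle=(1+|p|^2)^{1/2}$, we use the norms
\[
\|f\|_{L^r_s}=\|\langle p\rangle^sf\|_{L^r},\qquad
\|f\|_{\dot L^r_s}=\||p|^sf\|_{L^r},\qquad
\|f\|_{L^{q,1}}=\int_0^\infty|\{|f|>t\}|^{1/q}\,dt .
\]
Elements of $L^\infty_s$ need not be continuous, but all our counterexamples are. We write $B_N=\{|p|\le N\}$ and, for $N\in2^{\mathbb Z}$, $P_Nf=f\one_{N/2<|p|\le N}$. A solution is \emph{classical} if it is continuous in $p$ and lies in $C^1([0,T];L^\infty_\sigma)$ for every $\sigma$. Our notion of well-posedness follows \cite{GIT}.

\begin{definition}
The problem \eqref{KWE} is \emph{locally well-posed} in $X$ if $\Q$ can be defined on $X$, in agreement with \eqref{Qdef} when that integral converges absolutely, so that the following holds. For every $R>0$ there is $T>0$ such that each $f_0$ with $\|f_0\|_X\le R$ gives rise to a unique solution $f\in C^1([0,T];X)$, and $f_0\mapsto f$ is continuous with values in $C^1([0,T];X)$.
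\end{definition}

The first theorem settles the Schr\"odinger case. Let
\[
\mathcal R:=\{(r,s):\ 3/2<r\le\infty,\ s>s_r\}\ \cup\ \{(r,s_r):\ 3/2<r\le2\}.
\]

\begin{theorem}\label{thmS}
Let $\omega(p)=|p|^2$.

(i) The problem \eqref{KWE} is locally well-posed in $L^r_s$ if and only if $(r,s)\in\mathcal R$.

(ii) It is locally well-posed in the scale-invariant spaces $\dot L^r_{s_r}$, $3/2<r\le2$, and $L^{3/2,1}$.

(iii) In all the well-posed cases one can take $T\gtrsim R^{-2}$, the solution satisfies $\|f(t)\|\le2R$, the map $f_0\mapsto f$ is Lipschitz, and $f_0\ge0$ implies $f\ge0$.
\end{theorem}

Outside $\mathcal R$, the failure is already visible on classical solutions.

\begin{theorem}\label{thmI}
Let $\omega(p)=|p|^2$ and $0<\varepsilon<1$.

(i) Let $X=L^r_s$ with $r>1$ and $(r,s)\notin\mathcal R$, or let $X$ be a Lorentz space $L^{3/2,q}$, $1<q\le\infty$. There are $T\le\varepsilon$ and a classical solution $f\ge0$ on $[0,T]$, with $f(0)\in C_c$, such that
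\[
\|f(0)\|_X\le\varepsilon,\qquad \|f(T)\|_X\ge1/\varepsilon .
\]

(ii) Let $X=L^1_s$, $s\in\R$. There are $T\le\varepsilon$ and classical solutions $f,g\ge0$ on $[0,T]$, with data in $C_c$ of norm at most $\varepsilon$, such that $\|f(T)-g(T)\|_X>\varepsilon^{-1}\|f(0)-g(0)\|_X$.
\end{theorem}

The third theorem concerns general dispersion relations.

\begin{theorem}\label{thmG}
(i) Under Assumption \ref{A}, the problem \eqref{KWE} is locally well-posed in $L^r_s$ for $2\le r\le\infty$ and $s>s_r$, with the properties in Theorem \ref{thmS}(iii).

(ii) For any other pair $(r,s)\in[1,\infty]\times\R$ there is a dispersion relation satisfying Assumption \ref{A}, and the doubling condition, for which \eqref{KWE} is not locally well-posed in $L^r_s$.
\end{theorem}

The positive statements are consequences of the bounds
\begin{equation}\label{main}
\|\T(f,g,h)\|_X\lesssim\|f\|_X\|g\|_X\|h\|_X,\qquad \|\nu(f,g)\|_{L^\infty}\lesssim\|f\|_X\|g\|_X ,
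\end{equation}
which we prove in the following cases.

\begin{proposition}\label{propG}
Under Assumption \ref{A}, \eqref{main} holds for $X=L^r_s$ with $2\le r\le\infty$ and $s>s_r$.
\end{proposition}

\begin{proposition}\label{propS}
If $\omega(p)=|p|^2$, then \eqref{main} holds for $X=L^r_s$ with $(r,s)\in\mathcal R$, for $X=\dot L^r_{s_r}$ with $3/2<r\le2$, and for $X=L^{3/2,1}$. In $L^r_{s_r}$ and $\dot L^r_{s_r}$, the form $\nu(f,g)$ is defined as $\sum_{M,N}\nu(P_Mf,P_Ng)$, and this series converges absolutely in $L^\infty$.
\end{proposition}

These propositions are proved in Sections \ref{secG} and \ref{secS}, and well-posedness is deduced in Section \ref{secW}. Theorem \ref{thmI} is proved in Section \ref{secI}, and the remaining negative statements in Section \ref{secN}.

\begin{remark}
The critical result cannot be obtained by estimating gain and loss separately. The function $f=\langle p\rangle^{-2}/\log(2+|p|)$ belongs to $L^2_{1/2}$, and its integral over every plane diverges. By \eqref{plane} below, both $\int f_2f_3\,d\mu_p$ and $\int f_1f_2\,d\mu_p$ are then infinite for every $p$. The optimality of $s>1/2$ observed in \cite{GIT} concerns these separate terms. The cancellation that we use is the factorization \eqref{factor}.
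\end{remark}

\begin{remark}
Norm inflation is impossible in $L^1$, because non-negative classical solutions conserve mass. This is why Theorem \ref{thmI} treats $r=1$ separately. Theorem \ref{thmG} is exact for the whole class. For an individual law, such as Bogoliubov's, the range may be larger, and we do not determine it.
\end{remark}

\begin{remark}
Several ingredients have precedents. The slicing in Section \ref{secpar} is a variant of the parameterization in \cite{GIT}. The $L^{3/2,1}$ bound in Lemma \ref{lemK} is a relative of the endpoint estimate of Oberlin and Stein for the Radon transform \cite{OS}, and its proof uses the familiar $L^1$--$L^2$ optimization (see \cite{Bo}). Weighted $L^2$ bounds for $\T$ go back to \cite{BGHS}. Lemma \ref{lemY} is essentially the classical radial formula used in \cite{EV}. An exponential factor generated by the collision frequency is the source of ill-posedness in the work of Chen and Holmer on the Boltzmann equation \cite{CH}.
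\end{remark}

\section{Proof of Proposition \ref{propG}: general dispersion relations}\label{secG}

\subsection{Parameterizing the resonant manifold}\label{secpar}

As in \cite{GIT}, $\delta(\Phi)$ stands for surface measure divided by $|\nabla\Phi|$ on the regular part of $\{\Phi=0\}$. Let $\{i,j,k\}=\{1,2,3\}$ and $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,-1)$, and set
\[
x=\epsilon_ip_i,\qquad y=\epsilon_jp_j,\qquad u=|x|,\qquad v=|y| .
\]
The momentum constraint gives $|p_k|=|p+x+y|$. The energy constraint says that this length equals the solution $w=w(u,v)>0$ of
\[
\omega(p)+\epsilon_i\Omega(u)+\epsilon_j\Omega(v)+\epsilon_k\Omega(w)=0 .
\]
Pairs $(u,v)$ for which there is no solution are omitted below.

The points $(x,y)\in\R^6$ at which $y$ and $p+x$ are parallel, or some $p_l$ vanishes, form a set of dimension at most four, which is negligible for the five-dimensional surface measure. Away from this set the constraint can be solved for the angle between $y$ and $p+x$. With $S_u=\{|x|=u\}$, we obtain
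\begin{equation}\label{slice}
\int H\,d\mu_p=\int_0^\infty\!\!\int_0^\infty\frac{2w}{\Omega'(w)}\int_{S_u}\!\int_{S_v}\delta(|p+x+y|^2-w^2)\,H\,d\sigma(y)\,d\sigma(x)\,du\,dv .
\end{equation}
Note that $2w/\Omega'(w)\le2/c_1$. For fixed $x$, polar coordinates with axis $p+x$ show that $\delta(|p+x+y|^2-w^2)\,d\sigma(y)$ is the uniform measure on a circle of $S_v$ with that axis, and that
\begin{equation}\label{circle}
\int_{S_v}\delta(|p+x+y|^2-w^2)\,d\sigma(y)=\frac{\pi v}{|p+x|}\,\one_{|v-w|<|p+x|<v+w}.
\end{equation}
The same holds with the roles of $x$ and $y$ exchanged. In particular, null sets in any one variable $p_i$ are $\mu_p$-negligible, and
\begin{equation}\label{balls}
\K(\one_{B_M},\one_{B_N})(p)\lesssim N^2\int_{B_M}\frac{dx}{|p+x|}\lesssim\frac{M^3N^2}{M+|p|}.
\end{equation}

\subsection{Reduction to the boundedness of $\K$}

\begin{lemma}\label{lemSchur}
Let $\{j,k,l\}=\{1,2,3\}$ and $1\le r\le\infty$. Then
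\begin{equation}\label{schur}
\|\T(g^1,g^2,g^3)\|_{L^r}\le\|\K(g^k,g^l)\|_{L^\infty}^{1-1/r}\,\big\|\K(g^k,g^l)^{1/r}g^j\big\|_{L^r}.
\end{equation}
Moreover, for $s\ge0$,
\begin{equation}\label{tame}
\|\T(g^1,g^2,g^3)\|_{L^r_s}\lesssim\sum_{\{j,k,l\}=\{1,2,3\}}\|\K(g^k,g^l)\|_{L^\infty}\|g^j\|_{L^r_s}.
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{schur} is clear for $r=\infty$. For $r<\infty$, H\"older's inequality gives
\[
|\T(g^1,g^2,g^3)(p)|^r\le\K(g^k,g^l)(p)^{r-1}\int|g^j(p_j)|^r\,|g^k(p_k)g^l(p_l)|\,d\mu_p .
\]
The symmetries \eqref{sym} generate one that exchanges $p$ and $p_j$. Hence the integral in $p$ of the last factor is at most $\int|g^j|^r\K(g^k,g^l)\,dp$. This proves \eqref{schur}. The bound \eqref{tame} follows, since $\langle p\rangle\le3\max_j\langle p_j\rangle$ on the support of $\mu_p$.
\end{proof}

\subsection{Boundedness of $\K$}

The dispersion relation enters the inner integral of \eqref{slice} only through the parameter $w$. We bound this integral uniformly in $w$, which is why no information on $\Omega''$ is needed.

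\begin{lemma}\label{lemSphere}
Let $\ell(u)=\log\big(2+u/|u-|p||\big)$. If $u,v,w>0$, $u,v\ne|p|$ and $F,G\ge0$, then
\[
\mathcal S(F,G):=\int_{S_u}\!\int_{S_v}\delta(|p+x+y|^2-w^2)F(x)G(y)\,d\sigma\,d\sigma\lesssim\ell(u)\ell(v)\|F\|_{L^2(S_u)}\|G\|_{L^2(S_v)} .
\]
\end{lemma}

\begin{proof}
Choose a unit vector $e$ with $p\in\R e$, and let $x'$ be the projection of $x$ onto $e^\perp$.

\step{Step 1: circles near the axis.} We claim that, for $y\in S_v$ and $\xi>0$,
\begin{equation}\label{column}
\int_{S_u}\delta(|p+x+y|^2-w^2)\one_{|x'|\le\xi}\,d\sigma(x)\lesssim\min\Big(\frac{u}{|p+y|},\frac{\xi}{|y'|}\Big).
\end{equation}
The first bound follows from \eqref{circle}. For the second, let $n=(p+y)/|p+y|$ and $\beta=|e\times n|=|y'|/|p+y|$. If $\xi\ge u\beta/4$, the first bound implies the second. So assume that $\xi<u\beta/4$.

The measure in \eqref{column} is carried by a circle with axis $\R n$. If this circle contains a point $x$ with $|x'|\le\xi$, its radius satisfies
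\[
\rho=|x\times n|\ge|x\cdot e|\,\beta-\xi\ge u\beta-2\xi\ge u\beta/2 .
\]
Let $e^*$ be a unit vector orthogonal to $e$ and $n$. Along the circle, $|x'|\ge|x\cdot e^*|=\rho|\sin\vartheta|$ for a suitable angular coordinate $\vartheta$. The proportion of the circle on which $|x'|\le\xi$ is therefore $O(\xi/(u\beta))$. Multiplying by the total mass $\pi u/|p+y|$ gives the second bound.

\step{Step 2: summation.} For dyadic $\xi,\eta$, let $F_\xi=F\one_{\xi/2<|x'|\le\xi}$ and $G_\eta=G\one_{\eta/2<|y'|\le\eta}$. Put
\[
a=\frac{u}{|v-|p||},\qquad b=\frac{v}{|u-|p||},\qquad t=\frac\xi\eta .
\]
By Cauchy--Schwarz, \eqref{column}, and the same bound with $x$ and $y$ exchanged,
\[
\mathcal S(F_\xi,G_\eta)^2\lesssim\min(b,1/t)\min(a,t)\,\|F_\xi\|_{L^2}^2\|G_\eta\|_{L^2}^2\le\min(1,bt,a/t)\,\|F_\xi\|_{L^2}^2\|G_\eta\|_{L^2}^2 .
\]
For each fixed $t$ we sum in $\eta$ by Cauchy--Schwarz. It remains to note that
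\[
\sum_{t\in2^{\mathbb Z}}\min(1,bt,a/t)^{1/2}\lesssim\log(2+ab)\lesssim\ell(u)\ell(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propG}]
We have $\int_0^N\ell(u)^2du\lesssim N$, uniformly in $p$. Hence \eqref{slice}, Lemma \ref{lemSphere} and Cauchy--Schwarz in $u$ and $v$ give
\[
\|\K(f,g)\|_{L^\infty}\lesssim\Big(\sum_NN^{1/2}\|P_Nf\|_{L^2}\Big)\Big(\sum_NN^{1/2}\|P_Ng\|_{L^2}\Big).
\]
For $r\ge2$, H\"older's inequality yields $N^{1/2}\|P_Nf\|_{L^2}\lesssim N^{s_r}\min(1,N^{-s})\|f\|_{L^r_s}$. This is summable because $0<s_r<s$. We conclude using $|\nu|\le\K$ and \eqref{tame}.
\end{proof}

\section{Proof of Proposition \ref{propS}: the Schr\"odinger case}\label{secS}

In this section $\omega(p)=|p|^2$. If $p_2=p+a$ and $p_3=p+b$, then $\omega+\omega_1-\omega_2-\omega_3=2a\cdot b$. Therefore
\begin{equation}\label{plane}
\int H(p_1,p_2,p_3)\,d\mu_p=\frac12\int_{\R^3}\int_{a^\perp}H(p+a+b,p+a,p+b)\,d\sigma(b)\,\frac{da}{|a|}.
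\end{equation}
By dominated convergence, $\nu$ maps $C_c\times C_c$ to continuous functions, and $\Q$ maps $C_c$ to $C_c$. We will use two standard inequalities. The first, a consequence of Chebyshev's inequality, is
\begin{equation}\label{emb}
\|f\|_{L^{q,1}}\lesssim N^{3/q-3/r}\|f\|_{L^r}\qquad\text{if }\operatorname{supp}f\subset B_N\text{ and }q<r .
\end{equation}
The second, a consequence of the Hausdorff--Young inequality, is
\begin{equation}\label{HY}
\Big|\iint e^{i\tau x\cdot y}F(x)G(y)\,dx\,dy\Big|\lesssim|\tau|^{-3+3/r}\|F\|_{L^r}\|G\|_{L^r},\qquad1\le r\le2 .
\end{equation}

\subsection{The operator $\K$}

Fix $p$ and $f,g\in C_c$. For $k,l\in\{0,1\}$, let
\[
\varphi_{kl}(x,y)=x\cdot y-k|x|^2-l|y|^2,\qquad I_{kl}(\tau)=\iint e^{i\tau\varphi_{kl}(x,y)}f(p+x)g(p+y)\,dx\,dy .
\]
By \eqref{HY} with $r=1$ and $r=2$,
\begin{equation}\label{Ibound}
|I_{kl}(\tau)|\lesssim\min\big(\|f\|_{L^1}\|g\|_{L^1},\ |\tau|^{-3/2}\|f\|_{L^2}\|g\|_{L^2}\big).
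\end{equation}
Thus the push-forward of $f(p+x)g(p+y)\,dx\,dy$ by $\varphi_{kl}$ has a continuous density $\rho_{kl}$, and
\begin{equation}\label{inv}
\rho_{kl}(0)=\frac1{2\pi}\int_\R I_{kl}(\tau)\,d\tau .
\end{equation}
If $(k,l)\ne(1,1)$, the phase is affine in one of the two variables. Then $\rho_{kl}(t)$ is given by an integral over planes, which is continuous in $t$. Comparing with \eqref{plane}, we find
\begin{equation}\label{rho}
\rho_{00}(0)=2\int f_2g_3\,d\mu_p,\qquad\rho_{10}(0)=2\int f_2g_1\,d\mu_p,\qquad\rho_{01}(0)=2\int f_1g_2\,d\mu_p .
\end{equation}

\begin{lemma}\label{lemK}
(i) For every $p$, $\K(f,g)(p)\lesssim\|f\|_{L^{3/2,1}}\|g\|_{L^{3/2,1}}$.

(ii) For each $r>3/2$ there is $\theta>0$ such that, if $f$ is supported in $B_M$ and $g$ in $B_N$, then
\begin{equation}\label{Kloc}
\K(f,g)(p)\lesssim\Big(\frac{M}{M+|p|}\Big)^\theta(MN)^{s_r}\|f\|_{L^r}\|g\|_{L^r}.
\end{equation}
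\end{lemma}

\begin{proof}
(i) For non-negative $f,g\in C_c$, \eqref{Ibound}--\eqref{rho} give
\[
\K(f,g)(p)\lesssim(\|f\|_{L^1}\|g\|_{L^1})^{1/3}(\|f\|_{L^2}\|g\|_{L^2})^{2/3}.
\]
It follows that
\begin{equation}\label{sets}
\K(\one_E,\one_F)(p)\lesssim|E|^{2/3}|F|^{2/3},
\end{equation}
first for open sets by monotone convergence, and then for measurable sets by outer regularity. To conclude, write $|f|=\int_0^\infty\one_{|f|>t}\,dt$, and likewise for $g$.

(ii) Choose $q\in(3/2,r)$ and define $\theta$ by $1/q=\frac23(1-\theta)$, so that $2\theta=2-3/q$. For $E\subset B_M$ and $F\subset B_N$, the weighted geometric mean of \eqref{sets} and \eqref{balls} is
\[
\K(\one_E,\one_F)(p)\lesssim\Big(\frac{M}{M+|p|}\Big)^\theta(MN)^{2-3/q}|E|^{1/q}|F|^{1/q}.
\]
Integrate over level sets as before and apply \eqref{emb}.
\end{proof}

This proves the non-critical part of Proposition \ref{propS}. Indeed, if $r>3/2$ and $s>s_r$, then \eqref{emb} gives
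\[
\|f\|_{L^{3/2,1}}\lesssim\sum_NN^{s_r}\|P_Nf\|_{L^r}\lesssim\|f\|_{L^r_s},
\]
and \eqref{main} follows from Lemma \ref{lemK}(i) and \eqref{tame}.

The case $X=L^{3/2,1}$ follows as well. By \eqref{schur}, the map $f\mapsto\T(f,g,h)$ is bounded on $L^1$ and on $L^\infty$, with norm at most $\|\K(g,h)\|_{L^\infty}$. By real interpolation it is bounded on $L^{3/2,1}$, and we apply Lemma \ref{lemK}(i) again.

For the rest of this section, $3/2<r\le2$ and $s=s_r\in(0,1/2]$.

\subsection{The operator $\nu$}

\begin{lemma}\label{lemNu}
There is $\kappa>0$ such that, if $M\le N$, $f$ is supported in $B_M$ and $g$ in $B_N$, then
\begin{equation}\label{offdiag}
\|\nu(f,g)\|_{L^\infty}\lesssim(M/N)^\kappa(MN)^s\|f\|_{L^r}\|g\|_{L^r}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Kloc} and density we may assume that $f,g\in C_c$.

\step{Step 1: factorization.} Since $\varphi_{11}\le0$, the continuous function $\rho_{11}$ vanishes on $(0,\infty)$, and so $\rho_{11}(0)=0$. By \eqref{rho} we may therefore write $2\nu(f,g)(p)=(\rho_{00}-\rho_{10}-\rho_{01}+\rho_{11})(0)$. In view of \eqref{inv}, this means that
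\begin{equation}\label{factor}
\nu(f,g)(p)=\frac1{4\pi}\int_\R\iint e^{i\tau x\cdot y}\,\big(1-e^{-i\tau|x|^2}\big)f(p+x)\,\big(1-e^{-i\tau|y|^2}\big)g(p+y)\,dx\,dy\,d\tau .
\end{equation}

\step{Step 2: two bounds.} Let $L=M+|p|$. On the support of $f(p+x)$ we have $|1-e^{-i\tau|x|^2}|\le\min(2,|\tau|L^2)$. Since $3-3/r=1+s$ and $0<s<1$, \eqref{HY} gives
\[
|\nu(f,g)(p)|\lesssim\|f\|_{L^r}\|g\|_{L^r}\int_\R\frac{\min(1,|\tau|L^2)}{|\tau|^{1+s}}\,d\tau\lesssim L^{2s}\|f\|_{L^r}\|g\|_{L^r}.
\]
If $L\le M^{3/4}N^{1/4}$, then $L^{2s}\le(M/N)^{s/2}(MN)^s$. Otherwise we use \eqref{Kloc}, in which $(M/L)^\theta\le(M/N)^{\theta/4}$.
\end{proof}

Let $c_M=M^s\|P_Mf\|_{L^r}$ and $d_N=N^s\|P_Ng\|_{L^r}$. By Lemma \ref{lemNu} and the symmetry of $\nu$,
\[
\sum_{M,N}\|\nu(P_Mf,P_Ng)\|_{L^\infty}\lesssim\sum_{M,N}\min\Big(\frac MN,\frac NM\Big)^\kappa c_Md_N\lesssim\|c\|_{\ell^2}\|d\|_{\ell^2}\lesssim\|f\|_{\dot L^r_s}\|g\|_{\dot L^r_s}.
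\]
The last step uses $r\le2$. This proves the second bound in \eqref{main} for $\dot L^r_s$, and hence for $L^r_s$. By dominated convergence, the series agrees with the integral defining $\nu(f,g)(p)$ whenever $\K(f,g)(p)<\infty$.

\subsection{The operator $\T$}

We may assume that $g^1,g^2,g^3\ge0$. Let $c^i_N=N^s\|P_Ng^i\|_{L^r}$. Expand $\T(g^1,g^2,g^3)$ into the terms $\T(P_{N_1}g^1,P_{N_2}g^2,P_{N_3}g^3)$. Let $G^j_N$ be the sum of those for which $\max_iN_i=N$ and $j$ is the first index with $N_j=N$. Then $G^j_N$ is supported in $B_{3N}$.

Let $k,l$ be the other two indices. By \eqref{Kloc}, $\K(P_{N_k}g^k,P_{N_l}g^l)$ is $O(c^k_{N_k}c^l_{N_l})$ everywhere. On the support of $P_Ng^j$ this bound improves by the factor $(\min(N_k,N_l)/N)^\theta$. Applying \eqref{schur}, we get
\begin{equation}\label{GN}
\|G^j_N\|_{L^r}\lesssim\|P_Ng^j\|_{L^r}\sum_{N_k,N_l\le N}\Big(\frac{N_kN_l}{N^2}\Big)^{\frac\theta{2r}}c^k_{N_k}c^l_{N_l}\lesssim\|P_Ng^j\|_{L^r}\sup_{M\le N}c^k_M\,\sup_{M\le N}c^l_M .
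\end{equation}
Consequently
\[
L^s\|P_L\T(g^1,g^2,g^3)\|_{L^r}\lesssim\sum_j\|c^k\|_{\ell^\infty}\|c^l\|_{\ell^\infty}\sum_{N\ge L/6}(L/N)^sc^j_N .
\]
Since $s>0$, Young's inequality in $\ell^r$ gives the first bound in \eqref{main} for $\dot L^r_s$.

For $L^r_s=L^r\cap\dot L^r_s$ we also need the unweighted norm. By \eqref{GN},
\[
\|G^j_N\|_{L^r}\lesssim\min(N^{2s},N^{-s})\prod_i\|g^i\|_{L^r_s},
\]
which is summable in $N$. The proof of Proposition \ref{propS} is complete. \qed

\section{Proof of Theorems \ref{thmS} and \ref{thmG}: well-posedness}\label{secW}

Let $X$ be one of the spaces in Propositions \ref{propG} and \ref{propS}.

\step{Step 1: existence and uniqueness.} Multiplication by $L^\infty$ functions is bounded on $X$, so \eqref{main} shows that $\Q$ is a bounded trilinear operator on $X$. In particular,
\begin{equation}\label{lip}
\|\Q[f]-\Q[g]\|_X\lesssim(\|f\|_X+\|g\|_X)^2\|f-g\|_X .
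\end{equation}
For $\|f_0\|_X\le R$ and $T=cR^{-2}$ with $c$ small, the map $f\mapsto f_0+\int_0^t\Q[f]$ is a contraction on the ball of radius $2R$ in $C([0,T];X)$. Its fixed point lies in $C^1([0,T];X)$. Uniqueness and Lipschitz dependence follow from \eqref{lip} and Gronwall's inequality.

\step{Step 2: non-negativity.} Let $f_0\ge0$ and $\nu(t)=\nu(f(t),f(t))$, so that $\nu\in C([0,T];L^\infty)$. Then $f$ is a fixed point of
\[
g\mapsto e^{\int_0^t\nu}f_0+\int_0^te^{\int_\tau^t\nu}\,\T(g,g,g)(\tau)\,d\tau .
\]
On a time interval whose length depends only on $R'=\sup_t\|f(t)\|_X$, this map is a contraction on the ball of radius $2R'$. It also preserves non-negativity. Hence $f\ge0$ on that interval and, by iteration, on $[0,T]$. The same formula then gives
\begin{equation}\label{lower}
f(t)\ge f_0\exp\int_0^t\nu(f(\tau),f(\tau))\,d\tau .
\end{equation}
This proves all the positive statements of Theorems \ref{thmS} and \ref{thmG}. \qed

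\section{Proof of Theorem \ref{thmI}: norm inflation}\label{secI}

In this section $\omega(p)=|p|^2$ and $V=L^{3/2,1}$. We first construct a solution with small data whose collision frequency at the origin has a large time integral. We then add a thin spherical shell near the origin. The shell hardly affects the collision frequency, and it is amplified according to \eqref{lower}.

The space $C_c^*:=C_c(\R^3\setminus\{0\})$ is dense in $V$. By Lemma \ref{lemK}(i), $\nu(f,g)$ is therefore continuous for $f,g\in V$, and
\[
\gamma(f):=\nu(f,f)(0)
\]
is a bounded quadratic form on $V$. The dilations $D_\lambda$ are isometries of $V$, commute with $\Q$, and preserve $\gamma$.

\subsection{Stability}

Let $Y$ be the Banach space with norm $\|f\|_Y=\int_0^\infty\|f\|_{L^\infty(S_u)}\,u\,du$.

\begin{lemma}\label{lemY}
We have $\|\K(f,g)\|_{L^\infty}\lesssim\|f\|_Y\|g\|_Y$, and \eqref{main} holds for $X=Y$.
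\end{lemma}

\begin{proof}
Passing to radial majorants, we may assume that all functions are radial and non-negative. Since $\int_{S_u}|p+x|^{-1}d\sigma(x)\le4\pi u$, \eqref{slice} and \eqref{circle} give
\[
\int H\,d\mu_p\le4\pi^2\iint H\,uv\,du\,dv
\]
for every $H\ge0$ depending only on $|p_1|,|p_2|,|p_3|$. This bounds $\K$. For $\T$, take $u=|p_2|$, $v=|p_3|$ and $|p_1|^2=u^2+v^2-|p|^2$. Then integrate against $|p|\,d|p|$ and change variables from $|p|$ to $|p_1|$.
\end{proof}

\begin{lemma}\label{lemStab}
Let $Z$ be either $V$ or $Y$.

(i) Let $(U_n)$ be bounded in $C^1([0,1];Z)$, with $\sup_t\|\partial_tU_n-\Q[U_n]\|_Z\to0$, and let $\|f_{n,0}-U_n(0)\|_Z\to0$. For large $n$, the solution $f_n$ with datum $f_{n,0}$ exists in $Z$ on $[0,1]$, and $\sup_t\|f_n-U_n\|_Z\to0$.

(ii) A solution in $C([0,1];Z)$ with datum in $C_c$ is classical.
\end{lemma}

\begin{proof}
(i) As long as $\|f_n-U_n\|_Z\le1$, \eqref{lip} and Gronwall's inequality give $\|f_n-U_n\|_Z=o(1)$. A continuity argument extends this to $[0,1]$.

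(ii) Let $\sigma\ge3$, so that $L^\infty_\sigma\subset Z$. The operator $\Q$ preserves the closure of $C_c$ in $L^\infty_\sigma$, and we can solve locally in this closure. By uniqueness in $Z$ we recover the given solution. By \eqref{tame} and Lemmas \ref{lemK} and \ref{lemY}, $\|\Q[f]\|_{L^\infty_\sigma}\lesssim\|f\|_Z^2\|f\|_{L^\infty_\sigma}$. Hence the $L^\infty_\sigma$ norm stays bounded and the local solution extends to $[0,1]$.
\end{proof}

\subsection{A profile with a large collision frequency}

\begin{lemma}\label{lemKnapp}
There is $C_0$ with the following property. For every $\eta>0$ there is a non-negative $\psi\in C_c^*$ such that $\gamma(\psi)\ge1$, $\|\psi\|_V\le C_0$ and $\|\psi\|_{L^{3/2}}\le\eta$.
\end{lemma}

\begin{proof}
Write $x=(x',x_3)$ with $x'\in\R^2$. For $J\ge1$ and $0<\delta<e^{-J}/4$, let
\begin{align*}
E&=\{1\le|x|\le e^J,\ |x'|\le\delta|x|\},& f&=J^{-1}\delta^{-4/3}|x|^{-2}\one_E,\\
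F&=\{1\le|x|\le e^J,\ |x_3|\le\delta|x|\},& g&=J^{-1}\delta^{-2/3}|x|^{-2}\one_F .
\end{align*}
Each of the $O(J)$ dyadic pieces of $f$ and $g$ has norm $O(1/J)$ in $V$. Hence $\|f+g\|_V\lesssim1$ and $\|f+g\|_{L^{3/2}}\lesssim J^{-1/3}$.

We compute $\nu(f,g)(0)$. For $x\in E$ and $y\in F$ we have $|x\cdot y|\le2\delta|x||y|<\min(|x|^2,|y|^2)$. So $\varphi_{10}$ and $\varphi_{01}$ do not vanish on $E\times F$, and the two loss terms are zero. If $x\in E$, every $y\perp x$ satisfies $|y_3|\le\delta|y|$. Thus \eqref{plane} gives
\[
\nu(f,g)(0)=\frac12\int\frac{f(x)}{|x|}\,2\pi\delta^{-2/3}\,dx\approx1 .
\]

Next we show that the self-interactions are small. We have $|E|\lesssim_J\delta^2$, and a plane normal to some $x\in E$ meets $E$ in area $O_J(\delta^2)$. Similarly $|F|\lesssim_J\delta$, and a plane normal to some $x\in F$ meets $F$ in area $O_J(\delta)$. By \eqref{plane},
\[
|\gamma(f)|\lesssim_J\delta^{-8/3}\delta^4,\qquad|\gamma(g)|\lesssim_J\delta^{-4/3}\delta^2 .
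\]
Taking $J$ large and then $\delta$ small, we get $\gamma(f+g)\approx1$. Finally, approximate $f+g$ in $V$ by a non-negative element of $C_c^*$ and multiply by an absolute constant.
\end{proof}

\subsection{Superposition of distant scales}

The next lemma says that high frequencies act on much lower ones by a scalar multiplication, and that there is no effect in the other direction.

\begin{lemma}\label{lemTwo}
As $\lambda\to\infty$, uniformly for $F,G$ in compact subsets of $V$,
\[
\|\nu(F,D_\lambda G)\|_{L^\infty}\to0,\qquad\big\|\Q[F+D_\lambda G]-\Q[F]-D_\lambda\big(\Q[G]+\gamma(F)G\big)\big\|_V\to0 .
\]
\end{lemma}

\begin{proof}
Both expressions are Lipschitz in $(F,G)$ on bounded sets, uniformly in $\lambda$. It is thus enough to consider fixed $F,G\in C_c^*$. Put $H=D_\lambda G$. This function is supported in $B_{C/\lambda}$, and $\|H\|_{L^2}=\lambda^{1/2}\|G\|_{L^2}$. The first limit follows from \eqref{offdiag} with $r=2$.

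The second expression is the sum of
\[
H\big(\nu(F,F)-\gamma(F)\big)+F\,\nu(H,H)+2(F+H)\,\nu(F,H)
\]
and of the terms $\T(\cdot,\cdot,\cdot)$ whose arguments include both $F$ and $H$. The first term tends to zero by the continuity of $\nu(F,F)$, and the third by the first limit.

By \eqref{Kloc} with $r=2$, the functions $\K(H,H)$ and $\K(H,F)$ are $O(1)$ everywhere and $O(\lambda^{-\theta})$ on the support of $F$. This handles $F\nu(H,H)$. By \eqref{schur} with $g^j=F$, it also shows that the mixed $\T$ terms tend to zero in $L^2$. They are supported in a fixed ball, so they tend to zero in $V$ by \eqref{emb}.
\end{proof}

\begin{lemma}\label{lemCascade}
Let $\psi\in C_c^*$ satisfy $\psi\ge0$, $\gamma(\psi)\ge1$ and $\|\psi\|_V\le C_0$. There is $\alpha_0>0$, depending only on $C_0$, such that the following holds. For all $0<\alpha\le\alpha_0$ and $n\ge1$ there is a datum
\[
F_0=\sum_{j=1}^n\alpha_jD_{\lambda_j}\psi,\qquad0<\alpha_j\le\alpha,
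\]
whose summands have disjoint supports, and whose solution $F$ exists in $V$ on $[0,1]$ and satisfies
\[
\min_{[0,1]}\gamma(F(t))>0,\qquad\int_0^1\gamma(F(t))\,dt>\frac{n\alpha^2}2 .
\]
\end{lemma}

\begin{proof}
For small $\alpha_0$, the solution $\Psi$ with datum $\alpha\psi$ exists on $[0,1]$ and $\|\Psi(t)-\alpha\psi\|_V\lesssim(\alpha C_0)^3$. Hence $\gamma(\Psi(t))\ge\alpha^2-C(\alpha C_0)^4>\alpha^2/2$. This is the case $n=1$.

Suppose that $F$ has been constructed for some $n$. Let
\[
a(t)=a_0\exp\int_0^t\gamma(F),\qquad\tau(t)=\int_0^ta^2,\qquad G(t)=a(t)\Psi(\tau(t)),
\]
where $a_0>0$ is chosen so that $\tau(1)=1$. Since $\gamma(F)>0$, we have $a_0\le1$. Then
\[
\partial_tG=\Q[G]+\gamma(F)G,\qquad\gamma(G(t))>0,\qquad\int_0^1\gamma(G)\,dt=\int_0^1\gamma(\Psi)\,d\tau>\frac{\alpha^2}2 .
\]
By Lemma \ref{lemTwo}, $U_\lambda=F+D_\lambda G$ solves the equation up to an error that tends to zero in $C([0,1];V)$. By Lemma \ref{lemStab}(i), for large $\lambda$ the solution $F'$ with datum $F_0+a_0\alpha D_\lambda\psi$ exists on $[0,1]$, and $F'-U_\lambda\to0$ in $C([0,1];V)$. The first limit in Lemma \ref{lemTwo} now gives
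\[
\gamma(F'(t))=\gamma(F(t))+\gamma(G(t))+o(1),
\]
uniformly in $t$. For large $\lambda$ the support of $D_\lambda\psi$ is disjoint from that of $F_0$, and the induction is complete.
\end{proof}

\subsection{Conclusion of the proof}

Let $X$ be one of the spaces in Theorem \ref{thmI}. Choose $K$ with $e^{K-2}>2/\varepsilon^2$, and $\eta>0$ with $4\eta^2\le\varepsilon^3$.

\step{Step 1: the background solution.} We claim that there is a non-negative $F_0\in C_c^*$ with $\|F_0\|_X\le\eta$, whose solution exists in $V$ on $[0,1]$ and satisfies $\int_0^1\gamma(F)\,dt\ge K$.

Apply Lemma \ref{lemCascade} with $n=\lceil2K/\alpha^2\rceil$. This gives everything except the bound on $\|F_0\|_X$, and these properties persist when $F_0$ is replaced by $D_\lambda F_0$. The following cases cover all the spaces $X$.

\emph{Case $X=L^r_s$, $s<s_r$.} Fix $\psi$ and $\alpha$. As $\lambda\to0$, $\|D_\lambda F_0\|_{L^r_s}\approx\lambda^{s_r-s}\to0$.

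\emph{Case $X=L^r_s$, $s=s_r$, $r>2$.} Fix $\psi$. Since the supports are disjoint,
\[
\|F_0\|_{\dot L^r_s}\le n^{1/r}\alpha\|\psi\|_{\dot L^r_s}\lesssim_{K,\psi}\alpha^{1-2/r},
\]
which is small for small $\alpha$. Then dilate $F_0$ so that it vanishes on $B_1$. Its norms in $L^r_s$ and $\dot L^r_s$ are now comparable.

\emph{Case $X=L^r_s$, $r\le3/2$.} Take $\alpha=\alpha_0$, so that $n$ does not depend on $\psi$. By Lemma \ref{lemKnapp}, $\|F_0\|_{L^{3/2}}\le n\alpha_0\|\psi\|_{L^{3/2}}$ can be made arbitrarily small. Then dilate $F_0$ so that it is supported in $B_1$, which gives $\|F_0\|_{L^r_s}\lesssim\|F_0\|_{L^{3/2}}$.

\emph{Case $X=L^{3/2,q}$, $q>1$.} Choose $\alpha$ and $\psi$ as in the previous case, and use $\|\psi\|_{L^{3/2,q}}\lesssim\|\psi\|_V^{1/q}\|\psi\|_{L^{3/2}}^{1-1/q}$.

\step{Step 2: adding a thin shell.} By Lemma \ref{lemStab}(ii), $F$ is classical, so it lies in $C^1([0,1];Y)$. By continuity, there is $\rho>0$ such that
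\[
\int_0^1\nu(F,F)(p)\,dt\ge K-1\qquad\text{for }|p|\le2\rho .
\]
For $0<\delta<\rho$, let $h_\delta\ge0$ be continuous, radial and supported in $\{\rho\le|p|\le\rho+\delta\}$. Normalize it by $\|h_\delta\|_X=\eta$ in part (i) of the theorem, and by $\|h_\delta\|_X=\delta^{1/2}$ in part (ii). The shell has volume $O(\delta)$, so H\"older's inequality gives, in both cases,
\[
\|h_\delta\|_Y\lesssim_\rho\|h_\delta\|_{L^1}\to0\qquad\text{as }\delta\to0 .
\]
By Lemma \ref{lemStab} with $Z=Y$, for small $\delta$ the solution $f$ with datum $F_0+h_\delta$ exists on $[0,1]$ and is classical. Moreover $f\to F$ in $C([0,1];Y)$. By Lemma \ref{lemY}, $\nu(f,f)\to\nu(F,F)$ uniformly in $t$ and $p$. Hence \eqref{lower} yields, for small $\delta$,
\[
f(1)\ge e^{K-2}h_\delta .
\]

\step{Step 3: rescaling.} Let $A=\varepsilon/(2\eta)$ and $T=A^{-2}\le\varepsilon$. In part (i), the solution $Af(A^2t)$ has norm at most $\varepsilon$ at time $0$, and at least $e^{K-2}\varepsilon/2\ge1/\varepsilon$ at time $T$.

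In part (ii), $F(1)$ is bounded, so its $L^1_s$ norm on the shell is $O(\delta)$. Therefore, for small $\delta$,
\[
\|f(1)-F(1)\|_X\ge e^{K-2}\delta^{1/2}-O(\delta)>\varepsilon^{-1}\|f(0)-F(0)\|_X .
\]
The solutions $Af(A^2t)$ and $AF(A^2t)$ have the required properties. \qed

\section{Proof of Theorems \ref{thmS} and \ref{thmG}: sharpness}\label{secN}

Suppose that \eqref{KWE} is locally well-posed in $X=L^r_s$. Then $f_0\mapsto\partial_tf(0)=\Q[f_0]$ is continuous at the origin. Let $\Q^{\rm sym}$ be the sum of $\Q(f,g,h)$ over the six orderings of its arguments. By homogeneity and polarization,
\begin{equation}\label{nec}
\|\Q^{\rm sym}(f,g,h)\|_X\lesssim\|f\|_X\|g\|_X\|h\|_X,\qquad f,g,h\in C_c .
\end{equation}
We contradict this bound in each remaining case.

\subsection{The Schr\"odinger law}

Let $\omega=|p|^2$ and $(r,s)\notin\mathcal R$. By truncation and the boundedness of $\Q$ on $L^\infty_\sigma$ for large $\sigma$, \eqref{nec} extends to continuous, rapidly decaying functions. So \eqref{lip} holds along classical solutions. By Gronwall's inequality, classical solutions with small data in $X$ then satisfy
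\[
\|f(t)\|_X\le2\|f(0)\|_X,\qquad\|f(t)-g(t)\|_X\le2\|f(0)-g(0)\|_X
\]
for $t\le1$, as long as they exist. This contradicts Theorem \ref{thmI} and completes the proof of Theorem \ref{thmS}.

For Theorem \ref{thmG}(ii), it remains to consider $r<2$ and the single point $(r,s)=(2,1/2)$.

\subsection{A law with a conical part: $r<2$}

Let $\Omega(0)=0$ and $\Omega'(x)=\max(1,x/10)$. This law satisfies Assumption \ref{A}, and it is convex, so the doubling condition holds. It is linear on $[0,10]$.

Fix a unit vector $e$ and let $\Gamma_\delta(I)=\{x:\ |x|\in I,\ |x/|x|-e|\le\delta\}$. For a large constant $C$ and small $\delta$, choose $f\in C_c$ with
\[
\one_{\Gamma_{C\delta}([1,2])}\le f\le\one_{\Gamma_{2C\delta}([0.9,\,2.05])}.
\]
Let $p\in\Gamma_\delta([2.1,2.2])$. Then $f(p)=0$, so $\Q[f](p)=\T(f,f,f)(p)$. In \eqref{slice}, restrict the integration to $x=p_1\in\Gamma_\delta([1,1.1])$ and $v=|p_2|\in[1.5,1.6]$. Then $w=|p|+u-v\in[1.5,1.8]$, and the indicator function in \eqref{circle} equals $1$ for almost every $x$. Moreover,
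\[
|p_2|+|p_3|-|p_2+p_3|=|p|+|p_1|-|p+p_1|\lesssim\delta^2 .
\]
So $p_2$ and $p_3$ make angles $O(\delta)$ with $p+p_1$, and hence with $e$. For $C$ large this gives $f_1=f_2=f_3=1$, and therefore $\Q[f](p)\gtrsim|\Gamma_\delta([1,1.1])|\gtrsim\delta^2$. We obtain
\[
\|\Q[f]\|_{L^r_s}\gtrsim\delta^{2+2/r},\qquad\|f\|_{L^r_s}^3\lesssim\delta^{6/r}.
\]
For $r<2$ this contradicts \eqref{nec} as $\delta\to0$.

\subsection{An oscillating law: $(r,s)=(2,1/2)$}

Define $\Omega$ implicitly by $x^2=\Omega+\frac12(1-\cos\Omega)$. Then
\[
\frac{x}{\Omega'(x)}=m(\Omega(x)),\qquad m(E)=\frac12+\frac14\sin E,\qquad\frac23x^2\le\Omega(x)\le x^2 .
\]
Thus Assumption \ref{A} and the doubling condition hold.

Let $g\in C_c$ be radial, non-negative, nonzero and supported in $\{1\le\omega\le2\}$. For a large constant $C$ and large $n$, let
\[
f(p)=\chi_n(|p|)\,|p|^{-2}\cos\omega(p),\qquad\one_{[2C,\,2^n]}\le\chi_n\le\one_{[C,\,2^{n+1}]},
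\]
with $\chi_n$ continuous. Then $\|f\|_{L^2_{1/2}}\lesssim n^{1/2}$.

Let $|p|\le1/2$. The term $f_2g_1$ in $\nu(f,g)$ vanishes, because $\omega_2\le\omega+\omega_1$ on the resonant set. For the terms $f_2g_3$ and $f_1g_2$ we use \eqref{slice}, with $u$ the radial variable of $g$ and $v$ that of $f$. For these two terms we have, respectively,
\[
\Omega(w)=\Omega(v)\pm\big(\Omega(u)-\omega(p)\big).
\]
Here $u\ge1$ and $|w-v|\lesssim1/C$, so the indicator function in \eqref{circle} equals $1$. Also $\int_{S_u}|p+x|^{-1}d\sigma=4\pi u$, since $|p|<u$. Using $m(E+a)-m(E-a)=\frac12\cos E\sin a$, we find
\[
\nu(f,g)(p)=4\pi^2\int\cos\Omega(v)\,f(v)\,v\,dv\int\sin\big(\Omega(u)-\omega(p)\big)\,g(u)\,u\,du\gtrsim n .
\]

Finally, for $\rho<1/2$ choose $h\in C_c$ with $\one_{B_{\rho/2}}\le h\le\one_{B_\rho}$. On $B_\rho$ the functions $f$ and $g$ vanish, and by \eqref{balls} the six $\T$ terms in $\Q^{\rm sym}(f,g,h)$ are $O_n(\rho^2)$. So on this ball
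\[
\Q^{\rm sym}(f,g,h)=2h\,\nu(f,g)+O_n(\rho^2).
\]
For $\rho$ small depending on $n$, we get $\|\Q^{\rm sym}(f,g,h)\|_{L^2_{1/2}}\gtrsim n\|h\|_{L^2}$. The right side of \eqref{nec} is only $O(n^{1/2}\|h\|_{L^2})$. Letting $n\to\infty$ gives a contradiction and completes the proof of Theorem \ref{thmG}. \qed

\end{document}
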